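\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The three-point case of the P\'olya--Schiffer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a triangle with vertices on a plane continuum of logarithmic capacity $1$ has perimeter at most $3^{3/2}2^{2/3}$, with equality only for the tips of the symmetric three-pointed star. This settles the three-point case of the P\'olya--Schiffer problem on the perimeter of the convex hull, and it replaces the geometric mean by the arithmetic mean in Goluzin's theorem on the third diameter. The proof rests on a monotonicity property of the Chebotarev continuum, obtained from its quadratic differential. We also treat parallelograms and kites. The problem for general convex hulls is not solved here.
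\end{abstract}

\maketitle

\section{Perimeter and capacity of a continuum}

In 1959 P\'olya and Schiffer \cite{PS} and Pommerenke \cite{Pom} compared the logarithmic capacity $\cp(E)$ of a continuum $E\subset\C$ with the perimeter $P(E)$ of its convex hull. (The perimeter of a segment is twice its length.) For convex $E$ the answer is complete:
$$
2\pi\cp(E)\le P(E)\le 8\cp(E),
$$
the extremal sets being the disk and the segment.

Without convexity the upper bound fails. The star
\begin{equation}\label{star}
S=\{z\in\C:\ z^3\in[0,4]\}
\end{equation}
has capacity $1$, while
$$
P(S)=\Lambda:=3^{3/2}\,2^{2/3}=8.248\dots
$$
The \emph{P\'olya--Schiffer problem} asks for the largest value of $P(E)/\cp(E)$ over all continua, and the expected answer is $\Lambda$. The best published upper bound known to us is $9.173$, see \cite{Pom}. Questions of this type for connected lemniscates were raised by Erd\H{o}s, Herzog and Piranian \cite{EHP}. For related inequalities between capacity, area, diameter and width see \cite{BPS1,BPS2}.

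Since $P(E)$ is the supremum of the perimeters of convex polygons with vertices on $E$, the problem splits into a sequence of problems about $n$ points. For $n=2$ the solution is the classical inequality $\diam(E)\le4\cp(E)$. The case $n=3$ is the one that contains the conjectured extremal set. The closest earlier result is Goluzin's theorem \cite[Ch.~IV]{Gol}: if $\cp(E)=1$ and $a_0,a_1,a_2\in E$, then
\begin{equation}\label{goluzin}
|a_0-a_1|\,|a_1-a_2|\,|a_2-a_0|\le 12\sqrt3=(\Lambda/3)^3 .
\end{equation}
A bound for the product does not give the corresponding bound for the sum. Indeed, the product can vanish for a degenerate triangle of perimeter $8$, which is only about three percent below $\Lambda$.

In this paper we solve the problem for $n=3$, and we verify the expected bound for two families with $n=4$. We do not prove it for arbitrary $n$. What remains open is stated at the end of Section~\ref{sec:proofs}.

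\section{Inequalities for the Chebotarev constant}

For a finite set $\AA\subset\C$ with at least two points, let $P(\AA)$ be the perimeter of its convex hull, and let
\begin{equation}\label{kappa}
\kappa(\AA)=\min\{\cp(F):\ F\text{ is a continuum},\ F\supset\AA\}
\end{equation}
be its \emph{Chebotarev constant}. If $\AA$ consists of three non-collinear points, the minimizer is formed by three arcs issuing from a point $v\notin\AA$, the \emph{Chebotarev center} of $\AA$. In general $v$ and $\kappa(\AA)$ are given only implicitly, by equations in elliptic functions \cite[Ch.~1]{Kuz}. Our main result does not require solving these equations.

\begin{theorem}\label{main}
Let $\AA=\{a_0,a_1,a_2\}$ be a set of three non-collinear points. Then:
\begin{enumerate}
\item[(i)] If $|a_0-a_1|>|a_0-a_2|$, the Chebotarev center lies strictly on the same side of the interior bisector at $a_0$ as the point $a_2$.

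\item[(ii)] Among triangles with a given side $[a_1,a_2]$ and a given perimeter, $\kappa(\AA)$ is a strictly increasing function of $\bigl||a_0-a_1|-|a_0-a_2|\bigr|$.

\item[(iii)] We have
\begin{equation}\label{twosided}
8\,\kappa(\AA)<P(\AA)\le\Lambda\,\kappa(\AA),
\end{equation}
with equality on the right if and only if the triangle is equilateral. The constant $8$ cannot be increased.
\end{enumerate}
\end{theorem}

Observe that \eqref{twosided} determines the Chebotarev constant of any three points to within $1.6$ percent. For arbitrary continua it has the following consequences.

\begin{corollary}\label{cor}
Let $E$ be a continuum with $\cp(E)=1$.
\begin{enumerate}
\item[(i)] For all $a_0,a_1,a_2\in E$,
\begin{equation}\label{sum}
|a_0-a_1|+|a_1-a_2|+|a_2-a_0|\le\Lambda .
\end{equation}
Equality holds if and only if $E$ is congruent to $S$ and the $a_j$ are its tips.

\item[(ii)] Every equilateral triangle of height $3\cdot4^{1/3}$ has a translate containing $E$. This height is the smallest possible.
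\end{enumerate}
\end{corollary}

Inequality \eqref{goluzin} follows from \eqref{sum} by the inequality between the arithmetic and geometric means.

Theorem \ref{main} also settles some four-point configurations. By a \emph{kite} we mean a convex quadrilateral that is symmetric about one of its diagonals.

\begin{theorem}\label{four}
Let $\AA$ be the set of vertices of a non-degenerate quadrilateral.
\begin{enumerate}
\item[(i)] For a parallelogram,
$$
8\le P(\AA)/\kappa(\AA)\le\sqrt{8\Lambda}=8.123\dots
$$
Equality on the left holds exactly for rhombi. Equality on the right holds exactly for rectangles whose diagonals meet at the angle $\pi/6$.

\item[(ii)] For a kite, $P(\AA)/\kappa(\AA)<\Lambda$.
\end{enumerate}
\end{theorem}

The vertices of the convex hull of $E$ belong to $E$. Hence $P(E)\le\Lambda\cp(E)$ whenever this hull is a triangle, a parallelogram or a kite.

The proofs use two facts about the quadratic differential of the minimizer in \eqref{kappa}. Its residues form the gradient of $\log\kappa$, and every chord of the minimizer is tangent somewhere to one of its trajectories.

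\section{The Chebotarev continuum and its variations}

\subsection{The quadratic differential}

We write
$$
I(\nu)=\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y)
$$
for the energy of a probability measure $\nu$. The equilibrium measure $\mu_F$ of a non-degenerate continuum $F$ is the unique minimizer of $I$ among probability measures on $F$, and $I(\mu_F)=-\log\cp(F)$.

The following theorem goes back to Gr\"otzsch \cite{Gro} and Lavrentiev \cite{Lav}; see \cite[Ch.~IV]{Gol} and \cite[Ch.~1]{Kuz}.

\begin{theorem}\label{cheb}
Let $\AA=\{a_0,\dots,a_{n-1}\}$ consist of $n\ge2$ distinct points, and let $A(z)=\prod_j(z-a_j)$. The minimum in \eqref{kappa} is attained by a unique continuum $\Gamma=\Gamma(\AA)$, which is a finite tree with analytic edges. There is a monic polynomial $V$ of degree $n-2$ such that, with $R=V/A$, the function
$$
C(z)=\int\frac{d\mu_\Gamma(x)}{z-x}
$$
satisfies $C^2=R$ in $\C\setminus\Gamma$. The edges of $\Gamma$ are trajectories, that is, arcs along which $R(z)\,dz^2<0$.

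For three non-collinear points, $V(z)=z-v$ with $v\notin\AA$, and $\Gamma$ consists of three arcs joining $v$ to the points of $\AA$.
\end{theorem}

The Green function of $\overline\C\setminus\Gamma$ with pole at infinity is
$$
g(z)=\int\log|z-x|\,d\mu_\Gamma(x)-\log\kappa(\AA).
$$
It is continuous in $\C$, vanishes on $\Gamma$ and is positive elsewhere. Off $\Gamma$, its derivative along a vector $\tau$ equals $\Re(C(z)\tau)$. Since $\overline\C\setminus\Gamma$ is simply connected, $g$ has no critical points in $\C\setminus\Gamma$.

We also need a standard continuity property. Let continua $F_k$ converge in the Hausdorff metric to a non-degenerate continuum $F$. Then $\cp(F_k)\to\cp(F)$ by Carath\'eodory's kernel theorem. By lower semicontinuity of the energy, every weak-* limit point of $\mu_{F_k}$ minimizes $I$ on $F$. Therefore $\mu_{F_k}\to\mu_F$.

It follows that $\kappa$ is a continuous function of $(a_0,\dots,a_{n-1})$, even where some of the points merge, provided they do not all coincide. For upper semicontinuity, attach short segments to $\Gamma(\AA)$. For lower semicontinuity, pass to a convergent subsequence of minimizers; these are uniformly bounded because $\diam(F)\le4\cp(F)$.

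\subsection{The first variation}

The next formula is of a classical type. We derive it by the variational technique for critical measures developed in \cite{MFR} and \cite{Rak}.

\begin{proposition}\label{grad}
Let $c_j$ be the residue of $R$ at $a_j$. For any $\delta_0,\dots,\delta_{n-1}\in\C$,
\begin{equation}\label{gradient}
\log\kappa(\{a_j+t\delta_j\})=\log\kappa(\AA)+\Re\Bigl(t\sum_jc_j\delta_j\Bigr)+o(|t|)
\end{equation}
as $t\to0$ in $\C$.
\end{proposition}

\begin{proof}
Fix a smooth compactly supported function $h:\C\to\C$. For small $|t|$ the map $z\mapsto z+th(z)$ is a bi-Lipschitz homeomorphism of the plane. Denote by $F^t$ and $\nu^t$ the images of a set $F$ and of a measure $\nu$ under this map. Put
$$
D_h(\nu)=\iint\frac{h(x)-h(y)}{x-y}\,d\nu(x)\,d\nu(y).
$$
The kernel is bounded, so expanding the logarithm gives
\begin{equation}\label{energy}
I(\nu^t)=I(\nu)-\Re\bigl(tD_h(\nu)\bigr)+O(|t|^2),
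\end{equation}
uniformly over compactly supported probability measures of finite energy. The kernel is also continuous off the diagonal, and $\mu_\Gamma$ has no atoms. Hence $D_h(\nu)\to D_h(\mu_\Gamma)$ whenever $\nu\to\mu_\Gamma$.

Let $F=F(t)$ be any continua tending to $\Gamma$ as $t\to0$. Define the measure $\nu$ on $F$ by $\nu^t=\mu_{F^t}$. Both $\mu_F$ and $\nu$ tend to $\mu_\Gamma$. Combining \eqref{energy} with the inequalities $I(\mu_{F^t})\le I((\mu_F)^t)$ and $I(\mu_F)\le I(\nu)$, we get
$$
\Re\bigl(tD_h(\mu_F)\bigr)+O(|t|^2)\le\log\frac{\cp(F^t)}{\cp(F)}\le\Re\bigl(tD_h(\nu)\bigr)+O(|t|^2).
$$
Consequently,
\begin{equation}\label{capvar}
\log\cp(F^t)=\log\cp(F)+\Re\bigl(tD_h(\mu_\Gamma)\bigr)+o(|t|).
\end{equation}

We claim that
\begin{equation}\label{kapvar}
\log\kappa(\AA^t)=\log\kappa(\AA)+\Re\bigl(tD_h(\mu_\Gamma)\bigr)+o(|t|).
\end{equation}
The upper estimate follows from \eqref{capvar} with $F=\Gamma$. For the lower estimate define $F$ by $F^t=\Gamma(\AA^t)$. Then $F\supset\AA$, and by \eqref{energy} and the upper estimate,
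$$
\kappa(\AA)\le\cp(F)\le\kappa(\AA)+O(|t|).
$$
Thus every Hausdorff limit point of these continua is a minimizer for $\AA$, and $F\to\Gamma$ by uniqueness. Now \eqref{capvar} applies and gives the lower estimate.

Since $t$ is complex, \eqref{kapvar} shows that the linear functional $h\mapsto D_h(\mu_\Gamma)$ depends only on the values of $h$ on $\AA$. So it has the form $\sum_jc_j'h(a_j)$. Given $z\notin\Gamma$, choose $h$ equal to $1/(z-x)$ for $x$ near $\Gamma$. Then
$$
\sum_j\frac{c_j'}{z-a_j}=D_h(\mu_\Gamma)=C(z)^2=R(z),
$$
whence $c_j'=c_j$. It remains to apply \eqref{kapvar} to a function with $h(a_j)=\delta_j$.
\end{proof}

\subsection{Chords}

Locating critical points by tangencies with straight lines is a familiar device in the theory of quadratic differentials, cf.\ \cite{Kuz}. We need it in the following form.

\begin{lemma}\label{chord}
Let $x,y$ be distinct points of $\Gamma$ such that the open segment $(x,y)$ does not meet $\AA$. Then $R(z)(y-x)^2$ is real and non-positive for some $z\in(x,y)$.
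\end{lemma}

\begin{proof}
If the segment lies in $\Gamma$, it contains an arc of a trajectory, and the assertion holds on this arc. Otherwise $g$ attains a positive maximum on $[x,y]$ at an interior point $z\notin\Gamma$. At this point $C(z)(y-x)$ is purely imaginary, and its square equals $R(z)(y-x)^2$.
\end{proof}

\section{Extremal polygons}\label{sec:proofs}

The ratio $P/\kappa$ is invariant under similarities. For collinear points $\Gamma$ is a segment, by the inequality $\diam(F)\le4\cp(F)$, and so $P/\kappa=8$.

\subsection{Case of three points}

Let $a_0,a_1,a_2$ be non-collinear. After an isometry we may assume that
\begin{equation}\label{coord}
a_0=0,\qquad a_1=re^{i\theta},\qquad a_2=se^{-i\theta},\qquad r,s>0,\quad 0<\theta<\pi/2.
\end{equation}
The interior bisector at $a_0$ then lies on the real axis.

\begin{lemma}\label{bisector}
If $r\ne s$, then $\Im v\ne0$.
\end{lemma}

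\begin{proof}
Suppose that $v$ is real. The points $0$ and $v$ are distinct and belong to $\Gamma$. By Lemma \ref{chord}, the number
$$
R(x)=\frac{x-v}{x\,(x-a_1)(x-a_2)}
$$
is real for some real $x$ strictly between $0$ and $v$. But $(x-v)/x$ is real and non-zero, while $a_1a_2=rs$ gives
$$
\Im\bigl((x-a_1)(x-a_2)\bigr)=-x\,(r-s)\sin\theta\neq0 .
$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a_1$, $a_2$ and the perimeter $P>2\ell$, where $\ell=|a_1-a_2|$. Then $a_0$ lies on an ellipse with foci $a_1$ and $a_2$. By symmetry it is enough to consider one quarter of this ellipse, parametrized by
$$
u=|a_0-a_1|-|a_0-a_2|\in[0,\ell].
$$
The corresponding Chebotarev constant $\kappa(u)$ is continuous on $[0,\ell]$.

Let $0<u<\ell$, and use the coordinates \eqref{coord}. The tangent to the ellipse at $a_0$ is the imaginary axis. A displacement of $a_0$ by $i\varepsilon+O(\varepsilon^2)$ changes $u$ by $-2\varepsilon\sin\theta+O(\varepsilon^2)$. The residue of $R$ at $a_0$ is $c_0=-v/(rs)$, so Proposition \ref{grad} yields
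\begin{equation}\label{derivative}
\frac{d}{du}\log\kappa(u)=-\frac{\Im v}{2rs\sin\theta}.
\end{equation}
By Lemma \ref{bisector} this derivative does not vanish. Hence $\kappa(u)$ is strictly monotone on $[0,\ell]$.

To find the direction of monotonicity we compare the endpoints. For $u=\ell$ the points are collinear, so $\kappa(\ell)=P/8$. For $u=0$ the triangle is isosceles, and we may take its vertices to be $\pm ic$ and $b$, with $b,c>0$. The function $\sqrt{z^2+c^2}=z+O(1/z)$ maps the complement of the continuum $[-ic,ic]\cup[0,b]$ conformally onto the complement of $[-c,\sqrt{b^2+c^2}\,]$. Therefore
$$
\kappa(0)\le\frac{c+\sqrt{b^2+c^2}}4=\frac P8=\kappa(\ell).
$$
Thus $\kappa(u)$ is strictly increasing, which proves (ii). Now \eqref{derivative} shows that $\Im v<0$ when $r>s$, which is (i). Moreover, $\kappa(u)<P/8$ for $u<\ell$ and $\kappa(u)\to P/8$ as $u\to\ell$. This proves the left inequality in \eqref{twosided} and its sharpness.

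For the right inequality, consider $P/\kappa$ on the compact set of triples with $a_0=0$ and $P=1$. This function is continuous, so it attains its maximum. The maximum exceeds $8$, so every maximizing triple is non-collinear. By (ii), applied at each vertex in turn, such a triple is equilateral.

It remains to compute $\kappa$ for the roots of $z^3=4$. By uniqueness, $\Gamma$ is invariant under rotation by $2\pi/3$. Hence $v=0$ and $R(z)=z/(z^3-4)$. Exactly one trajectory issues from a simple pole, and here these trajectories are the three segments that form $S$. So $\Gamma=S$, $\kappa=1$ and $P=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that the three points do not all coincide. Then $\kappa(\{a_0,a_1,a_2\})\le\cp(E)=1$, and \eqref{sum} follows from \eqref{twosided} or from the collinear case. Equality forces the triangle to be equilateral and $E$ to be its Chebotarev continuum. This proves (i).

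For (ii), let $\omega_j=e^{i(\varphi+2\pi j/3)}$ be the outer normals of the given triangle, with indices taken modulo $3$. Let $a_j$ maximize $\Re(\overline\omega_jz)$ on $E$. The triangle with these normals circumscribed about $E$ has height $H=\sum_j\Re(\overline\omega_ja_j)$. The unimodular numbers $\eta_j=e^{-i\pi/6}\,\overline\omega_j$ satisfy $\eta_j-\eta_{j+1}=\sqrt3\,\overline\omega_j$. Hence
$$
H=\frac1{\sqrt3}\Re\sum_j\eta_j(a_j-a_{j-1})\le\frac{\Lambda}{\sqrt3}=3\cdot4^{1/3}.
$$
Equality holds for $E=e^{i\varphi}S$.
\end{proof}

\subsection{Case of four points}

\begin{proof}[Proof of Theorem \ref{four}]
(i) We use the standard reduction by the map $z\mapsto z^2$. Let $\AA=\{\pm p,\pm q\}$ and $\mathcal B=\{0,p^2,q^2\}$. If a continuum $F$ contains $\mathcal B$, its preimage under this map is a continuum that contains $\AA$ and has capacity $\cp(F)^{1/2}$. Hence $\kappa(\AA)^2\le\kappa(\mathcal B)$.

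Conversely, $\Gamma(\AA)$ is symmetric about $0$ by uniqueness. It contains $0$, since otherwise the even function $g$ would have a critical point there. So $\Gamma(\AA)$ is the full preimage of a continuum containing $\mathcal B$, and we conclude that $\kappa(\AA)^2=\kappa(\mathcal B)$.

On the other hand,
$$
P(\AA)^2=4\bigl(|p-q|+|p+q|\bigr)^2=8\bigl(|p|^2+|q|^2+|p^2-q^2|\bigr)=8P(\mathcal B).
$$
Therefore
$$
\left(\frac{P(\AA)}{\kappa(\AA)}\right)^2=8\,\frac{P(\mathcal B)}{\kappa(\mathcal B)},
$$
and both inequalities follow from Theorem \ref{main} and the collinear case. Since $p/q$ is not real, $\mathcal B$ is collinear exactly when $p/q$ is purely imaginary, that is, for a rhombus. It is equilateral exactly when $p^2/q^2=e^{\pm i\pi/3}$, that is, for the rectangles in the statement.

(ii) Up to similarity, the vertices of a kite are
$$
(a_0,a_1,a_2,a_3)=(a,\,ic,\,-b,\,-ic),\qquad a,b,c>0,\quad a+b+c=1.
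$$
The ratio $P/\kappa$ is continuous on the closure of this simplex. We show that its maximum there is less than $\Lambda$.

Suppose first that the maximum is attained on the boundary. If the points are collinear, it equals $8$. Otherwise $\AA$ consists of the vertices of a triangle and the midpoint of one side. Then $P/\kappa<\Lambda$ by Corollary \ref{cor}, because $S$ does not contain the midpoints of the sides of its convex hull.

Suppose now that the maximum is attained in the interior. With indices modulo $4$, put
$$
\widetilde R(z)=\frac1P\sum_{j}\frac{|a_{j+1}-a_j|}{(z-a_j)(z-a_{j+1})}=\sum_j\frac{\widetilde c_j}{z-a_j}.
$$
Direct differentiation shows that \eqref{gradient} holds with $P$ and $\widetilde c_j$ in place of $\kappa$ and $c_j$. By uniqueness $\Gamma$ is symmetric about the real axis, so both $R$ and $\widetilde R$ are real rational functions. Hence the displacement $\delta_j=\overline{\widetilde c_j-c_j}$ produces kites for small real $t$. The derivative of $\log(P/\kappa)$ along this displacement equals $\sum_j|\widetilde c_j-c_j|^2$, and it must vanish. Thus
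\begin{equation}\label{kite}
R(z)=\widetilde R(z)=\frac{2z}{P\,(z^2+c^2)}\left(\frac{\sqrt{a^2+c^2}}{z-a}+\frac{\sqrt{b^2+c^2}}{z+b}\right).
\end{equation}

The tree $\Gamma$ contains a unique arc from $-b$ to $a$. Complex conjugation acts on this arc as an involution that fixes both endpoints, so it fixes the arc pointwise. Hence $[-b,a]\subset\Gamma$, and $R\le0$ on $(-b,a)$. In particular $R$ does not change sign at $0$, so the last factor in \eqref{kite} vanishes there. This means that $\sqrt{a^2+c^2}/a=\sqrt{b^2+c^2}/b$, that is, $a=b$. The kite is then a rhombus, and $P/\kappa=8<\Lambda$ by (i).
\end{proof}

The argument for three points does not extend directly to $n\ge4$. For a parallelogram the displacement $\delta_j=\overline{\widetilde c_j-c_j}$ preserves the central symmetry. So all rhombi, as well as the extremal rectangles of Theorem \ref{four}, are critical points of $P/\kappa$ among all quadrilaterals. The first variation alone therefore cannot exclude polygons with more than three vertices. By Theorem \ref{main} and approximation by inscribed polygons, the value $\Lambda$ in the full P\'olya--Schiffer problem would follow from the next statement, which we have not been able to prove.

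\begin{conjecture}
If $\AA$ is the set of vertices of a convex polygon with at least four sides, then $P(\AA)<\Lambda\,\kappa(\AA)$.
\end{conjecture}

\end{document}
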